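\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\de}{\partial}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\d}{\,\mathrm{d}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{defin}[teo]{Definition}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{rem}[teo]{Remark}

\begin{document}

\title[Nonuniqueness in dynamic debonding]{On Griffith's criterion in dynamic debonding: parametric resonance and nonuniqueness of classical solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in dimension $N\ge2$ the wave equation and the local Griffith criterion do not determine the motion of a debonding front. For constant toughness and every $\alpha<2/3$ we construct initial data, depending on one variable and arbitrarily close in $C^{1,\alpha}$ to a steady peeling, and an arbitrarily small force of class $C^\infty$, for which the coupled problem has a continuum of solutions of class $C^{1,\alpha}$. All the fronts advance at positive subsonic speed and satisfy the criterion at every point, but only one of them stays straight.
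\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper concerns the model of dynamic debonding formulated by Lazzaroni, Molinarolo, Riva, and Solombrino \cite{LMRS}. A thin film is peeled from a rigid substrate. Its displacement solves the wave equation in the debonded region, and the front of this region obeys Griffith's criterion \cite{Fre} at each point. The criterion gives the normal speed of the front as an explicit function of the normal derivative of the displacement, and its purpose is to single out one evolution. Well-posedness without symmetry assumptions is the problem left open in \cite{LMRS}.

In dimension one the criterion achieves its purpose. Existence and uniqueness were proved in \cite{DLN}, and extended in \cite{RN} to data of finite energy, damping, and external forces; the fronts are only required to be Lipschitz. Radial solutions are treated in \cite{LMS}. These works rely on d'Alembert's formula. For general shapes, the quasistatic problem is studied in \cite{MRT}.

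We show that the one-dimensional uniqueness theory has no counterpart in higher dimension, even for solutions of class $C^{1,\alpha}$ with $\alpha<2/3$ (Theorem~\ref{main}). The toughness is constant, the initial front is straight, the initial data are one-dimensional, and the force is smooth. The solutions stay as close as we wish to a steady peeling. In particular the fronts never stop, never approach the wave speed, and never change topology. To our knowledge, this is the first example of nonuniqueness for the model with constant toughness.

The mechanism is an instability of straight fronts. A decelerating front traps the waves that run along it with wave number $\La$ in a layer of thickness $\La^{-2/3}$. An incoming plane wave can make the speed of the front oscillate with amplitude $\La^{-\gamma}$ and frequency close to $2\La$. The trapped waves then grow by parametric resonance, at rate $\La^{2/3-\gamma}$. If $\gamma<2/3$, infinitely many such amplifications, with $\La=2^n$, fit in a finite time. Thus a perturbation can emerge from infinite frequency at time zero. The force only serves to hand the perturbation from one frequency to the next.

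In Section~\ref{sec:setting} we state the result. In Section~\ref{sec:ref} we transform the free boundary problem into a quasilinear Neumann problem on a prescribed domain. In Section~\ref{sec:est} we prove that, despite the oscillations, high Sobolev norms of a perturbation are controlled by the displacement of the front, up to a power of $\La$. Thanks to this estimate we never need to know which mode is the most unstable: one unstable mode suffices, and we construct it in Section~\ref{sec:res}. In Section~\ref{sec:proof} we choose the oscillations and the force by feedback, and conclude by compactness.

Several ideas come from other problems. Resonance with H\"older coefficients is the source of the counterexamples for linear hyperbolic equations in \cite{CDS,CJS}. Passing from one frequency to the next goes back to Pli\'s \cite{Pl}, and cascades from infinite frequency give nonuniqueness for the Schr\"odinger and Navier--Stokes equations in \cite{Ch,CP}. Nonuniqueness is derived from instability, with a singular force, in \cite{ABC}. A transverse instability of oscillating solutions of hyperbolic boundary problems is studied in \cite{Kil}. Our multiplier is of Morawetz type \cite{Mor}, and for local solvability we use a theorem of Koch \cite{Ko}.

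\subsection*{Notation}
We write $x=(x',x_N)\in\R^{N-1}\times\R$, and $\nabla'$, $\Delta'$ act on $x'$. A dot denotes a time derivative and $\de$ the space-time gradient. Repeated Greek indices are summed from $0$ to $N$. We write $A\asymp B$ if $C^{-1}B\le A\le CB$.

\section{The coupled problem}\label{sec:setting}

We consider debonded regions $\Omega_t=\{x\in\R^N: x_N<\ell(t,x')\}$ with $\ell(0,\cdot)=0$, and set
\[
\mc O:=\bigcup_{t\in(0,T)}\{t\}\times\Omega_t,\qquad \Gamma:=\bigcup_{t\in[0,T]}\{t\}\times\de\Omega_t,\qquad \omega:=\frac{\dot\ell}{\sqrt{1+|\nabla'\ell|^2}}.
\]
Here $\omega$ is the normal velocity of the front. The displacement solves
\begin{equation}\label{wave}
\ddot u-\Delta u=f\ \text{ in }\mc O,\qquad u=0\ \text{ on }\Gamma,\qquad u(0)=u_0,\quad \dot u(0)=u_1\ \text{ in }\Omega_0.
\end{equation}
For a constant toughness $\kappa>0$, the local Griffith criterion of \cite[Section 5]{LMRS} reads
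\begin{equation}\label{griff}
0\le\omega<1,\qquad G\le\kappa,\qquad \omega\,(G-\kappa)=0,\qquad\text{where }G:=\tfrac12(1-\omega^2)(\de_\nu u)^2.
\end{equation}
It is equivalent to the local maximum dissipation principle stated there. Since $\dot u=-\omega\,\de_\nu u$ on $\Gamma$, when $0<\omega<1$ it reduces to
\begin{equation}\label{bern}
|\nabla u|^2-\dot u^2=2\kappa\quad\text{on }\Gamma.
\end{equation}

\begin{defin}
A pair $(u,\ell)$ is a classical solution on $[0,T]$ if $\ell\in C^1([0,T]\times\R^{N-1})$, $u\in C^1(\overline{\mc O})$, problem \eqref{wave} holds, with the equation in the sense of distributions, and \eqref{griff} holds at every point of $\Gamma$.
\end{defin}

For $f=0$ and $\omega_0\in(0,1)$ an example is the steady peeling
\[
u^*(t,x)=\sqrt{2\kappa}\,\frac{\omega_0t-x_N}{\sqrt{1-\omega_0^2}},\qquad \ell^*(t,x')=\omega_0t.
\]

\begin{teo}\label{main}
Let $N\ge2$, $\kappa>0$, $\omega_0\in(0,1)$, $\alpha\in(0,2/3)$, $\eta>0$, and let $k\ge3$ be an integer. Then there exist $T>0$ and
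\begin{itemize}
\item initial data $u_0,u_1$, depending only on $x_N$ and of class $C^\infty$ for $x_N<0$, with
\[
\|\nabla u_0-\nabla u^*\|_{C^{0,\alpha}(\overline\Omega_0)}+\|u_1-\dot u^*\|_{C^{0,\alpha}(\overline\Omega_0)}<\eta,
\]
\item a force $f\in C^\infty_{\rm c}(\R\times\R^N)$, vanishing for $t\le0$, with $\|f\|_{C^k}<\eta$,
\end{itemize}
for which \eqref{wave}--\eqref{griff} has a family $(u^a,\ell^a)$, $a\in[0,1]$, of classical solutions on $[0,T]$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The first derivatives of $u^a$ and $\ell^a$ are of class $C^{0,\alpha}$, and $\ell^a$ is of class $C^k$ for $t>0$. The normal velocity satisfies $0<\omega<1$ and $|\omega-\omega_0|<\eta$ everywhere.
\item The front $\ell^0$ does not depend on $x'$. There is $C>0$ such that $(u^a,\ell^a)=(u^0,\ell^0)$ outside the cone $\{|x|\le Ct\}$.
\item If $a\ne a'$, then $\ell^a\not\equiv\ell^{a'}$ on $[0,\delta]\times\R^{N-1}$ for every $\delta\in(0,T]$.
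\end{enumerate}
\end{teo}

\begin{rem}
The phenomenon is local. Outside a small neighbourhood of the origin the solutions depend only on $(t,x_N)$, and $u^a-u^*$ is constant for $x_N\le-1$. We may therefore restrict them to $x_N>-1$ and periodize them in $x'$. This gives the same result for a peeling test on a bounded cylinder, with one end pulled at constant speed. Being $C^1$ up to the front, all these solutions satisfy the exact energy balance with dissipation $\kappa|\Omega_t\setminus\Omega_0|$.
\end{rem}

\begin{rem}
The notion of solution in \cite{LMRS} asks for $u_0\in H^2$ and for fronts of class $C^{2,1}$ up to $t=0$. Theorem~\ref{main} does not disprove uniqueness in that smaller class. It shows that some such restriction, which is unnecessary for $N=1$, cannot be avoided for $N\ge2$.
\end{rem}

Multiplying $u$ and $f$ by a constant, we assume $2\kappa=1$. We fix
\[
\gamma\in(\max\{\alpha,1/2\},\,2/3),\qquad s:=N+k+8.
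\]
Below, $\La$ is a large parameter and $\eps:=\La^{-\gamma}$. The letter $P$ denotes a power of $\La$ whose exponent depends only on $N,s,\gamma$ and may increase from line to line. Constants $C$ are independent of $\La$.

\section{Reformulation on a prescribed domain}\label{sec:ref}

\subsection{Straight fronts}
Let $d:=\sqrt{(1+\omega_0)/(1-\omega_0)}$. Near $t=x_N=0$ we introduce the uniformly accelerated coordinates $(\tau,y)$ given by
\begin{equation}\label{coord}
e^{y+\tau}=1+d\,(t-x_N),\qquad e^{y-\tau}=1-d^{-1}(t+x_N).
\end{equation}
The hypersurface $y=0$ is a decelerating front with initial speed $\omega_0$. We have $\d x_N^2-\d t^2=e^{2y}(\d y^2-\d\tau^2)$. Set
\[
\mathsf L:=\de_\tau^2-\de_y^2-e^{2y}\Delta',\qquad g(\de u,\de v)=g^{\mu\nu}\de_\mu u\,\de_\nu v:=-u_\tau v_\tau+u_yv_y+e^{2y}\nabla'u\cdot\nabla'v.
\]
For a front $y=\Phi(\tau,x')$, the equation and the boundary conditions in \eqref{wave} and \eqref{bern} become
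\begin{equation}\label{fb}
\mathsf Lu=e^{2y}f\ \text{ for }y>\Phi,\qquad u=0\ \text{ and }\ g(\de u,\de u)=e^{2y}\ \text{ for }y=\Phi.
\end{equation}
From now on dots denote $\de_\tau$, until we return to the original variables.

Let $\varphi\in C^1(\R)$ satisfy $\varphi(0)=0$ and $|\dot\varphi|\le1/2$, and put
\[
\theta:=\operatorname{artanh}\dot\varphi,\qquad \mc Q:=\{y>\varphi(\tau)\},\qquad \Sigma:=\{y=\varphi(\tau)\}.
\]
We denote the time slices by $\mc Q_\tau$, $\Sigma_\tau$, and integrate on $\Sigma$ with respect to $\d x'\d\tau$. Define $\bar u:=F_+(\tau+y)+F_-(\tau-y)$ by $F_\pm(0)=0$ and
\begin{equation}\label{Fpm}
F_\pm'(\tau\pm\varphi(\tau))=\pm\tfrac12e^{\varphi(\tau)\mp\theta(\tau)}.
\end{equation}
On $\Sigma$ we have $\bar u_y=e^\varphi\cosh\theta$ and $\bar u_\tau=-e^\varphi\sinh\theta$, hence also $\bar u=0$. So $(\bar u,\varphi)$ solves \eqref{fb} with $f=0$. If $V$ is smooth and vanishes on $\Sigma$ together with its gradient, then
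\begin{equation}\label{back}
U:=\bar u+V\quad\text{and}\quad\Phi=\varphi\quad\text{solve \eqref{fb} with}\quad f:=e^{-2y}\mathsf LV.
\end{equation}

Let $\varphi$ be smooth. On $\Sigma$ we have $\bar u_y\bar u_{yy}-\bar u_\tau\bar u_{\tau y}=\bar u_y\frac{\d}{\d\tau}\bar u_\tau$ and $V_{\tau y}=-\dot\varphi V_{yy}$. This gives
\begin{equation}\label{h}
h:=\frac{\de_y\big(g(\de U,\de U)-e^{2y}\big)}{2U_y^2}\Big|_\Sigma=-1-\dot\theta+c,\qquad c:=\frac{(1-\dot\varphi^2)V_{yy}}{U_y}\Big|_\Sigma.
\end{equation}

\begin{defin}
Let $I$ be a compact interval with $|I|\le1$. A pair $(\varphi,V)$ as above is $\La$-admissible on $I$ if the derivatives of $V$ of order at most $2s$ are bounded by $\La^{-1}$ for $\tau\in I$, and, within distance $1/\La$ from $I$,
\begin{equation}\label{adm}
|\varphi^{(i)}|\le C_i\,\eps\La^{i-1}\quad\text{for every }i\ge0.
\end{equation}
\end{defin}
The constants $C_i$ are universal; they are determined by the functions used in Sections~\ref{sec:res} and~\ref{sec:proof}.

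\subsection{Perturbations of a straight front}
Let $(\varphi,V)$ be $\La$-admissible on $I$. For $\tau\in I$ and $|y-\varphi(\tau)|\le1/(4\La)$ we have $U_y=1+O(\eps)$, and $\bar u(\tau,y)$ depends only on the values of $\varphi$ within distance $1/(2\La)$ from $\tau$. For $|w|\le1/(8\La)$ we can thus define $\Xi(\tau,x',w)$ by
\[
U\big(\tau,x',\varphi(\tau)+\Xi(\tau,x',w)\big)=-w.
\]
Given a function $w$ on $\mc Q$ with $|w|+|\de w|\le P^{-1}$, let $\psi(\tau,x'):=w(\tau,x',\varphi(\tau))$ be its trace. We define $\Phi$, and a function $D$ on $\{y\ge\Phi\}$, by
\begin{equation}\label{change}
\Phi:=\varphi+\Xi(\tau,x',\psi),\qquad D\big(\tau,x',y+\Xi(\tau,x',w(\tau,x',y))\big):=w(\tau,x',y).
\end{equation}
Then $u:=U+D$ vanishes for $y=\Phi$. The change of variables has inverse $y\mapsto y-\Xi(\tau,x',D)$, so $D$ determines $w$.

\begin{prop}\label{equiv}
There are smooth functions $R(\tau,x',y,w,p)$ and $W(\tau,x',w)$, defined for $|y|\le3$ and $|w|+|p|\le P^{-1}$, whose derivatives of order at most $s+5$ are bounded by $P$, such that
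\[
R=O(|w|^3+|p|^3),\qquad W=\tfrac12hw^2+O(|w|^3),
\]
and the following holds. For $w\in C^2$ as above, supported in $|(x',y)|<1$, the pair $(U+D,\Phi)$ solves \eqref{fb} with the force \eqref{back} if and only if
\begin{equation}\label{weak}
\int_{\mc Q}\big(A^\mu\de_\mu\zeta+A\,\zeta\big)+\int_\Sigma A_\Sigma\,\zeta=0
\end{equation}
for all $\zeta\in C^1_{\rm c}(\overline{\mc Q})$ vanishing for $\tau\notin I$, where
\[
A^\mu:=g^{\mu\nu}\de_\nu w+R_{p_\mu}(\cdot,w,\de w),\qquad A:=R_w(\cdot,w,\de w),\qquad A_\Sigma:=W_w(\cdot,\psi).
\]
\end{prop}

\begin{proof}
Consider the action
\[
\mc A[w]:=\frac12\int_{\{y>\Phi\}}g(\de D,\de D)+\int W(\tau,x',\psi)\d x'\d\tau,\qquad W:=\frac12\int_\varphi^{\varphi+\Xi}\big(g(\de U,\de U)-e^{2y}\big)\d y.
\]
The expansion of $W$ follows from \eqref{h} and $\Xi=-w/U_y+O(w^2)$. The change of variables \eqref{change} has Jacobian $1+\Xi_ww_y$, and
\[
\de D=\de w-\frac{w_y}{1+\Xi_ww_y}\,\de[\Xi(\cdot,w)].
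\]
Hence the first integral equals $\int_{\mc Q}\frac12g(\de w,\de w)+R$, with $R$ as stated, and \eqref{weak} is the Euler--Lagrange equation of $\mc A$.

A variation $\zeta$ of $w$ induces the variations $\delta D=(1-D_y\Xi_w)\zeta$ and $\delta\Phi=\Xi_w\zeta$, and neither factor vanishes. On $\{y=\Phi\}$ we have $\delta D=-u_y\delta\Phi$ and $\de u=u_y\,\de(y-\Phi)$. Integrating by parts, we obtain
\[
\delta\mc A=\int_{\{y>\Phi\}}\mathsf LD\,\delta D+\int\Big(g(\de D,\de u)-\tfrac12g(\de D,\de D)+\tfrac12g(\de U,\de U)-\tfrac12e^{2y}\Big)\delta\Phi\d x'\d\tau.
\]
The last bracket equals $\frac12(g(\de u,\de u)-e^{2y})$, which proves the claim.
\end{proof}

The linear part of \eqref{weak} is $\mathsf Lw=0$ in $\mc Q$, with $w_y+\dot\varphi w_\tau=hw$ on $\Sigma$. For a smooth solution and a function $\zeta$ that need not vanish at the ends of a time interval, \eqref{weak} holds on that interval with right-hand side
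\begin{equation}\label{ends}
\Big[\int_{\mc Q_\tau}A^0\zeta\Big],
\end{equation}
where the square brackets denote the increment between the two ends.

\subsection{Local solvability}
We use the following special case of \cite[Theorem 1.1]{Ko}; see also \cite[Appendix A]{AA}.

\begin{teo}[Koch]\label{koch}
In a smooth bounded domain of $\R^N$ with outer normal $\nu$, consider the scalar problem $\de_\mu A^\mu=A$ with boundary condition $\sum_{i\ge1}\nu_iA^i=B$. Let $A^\mu,A$ be smooth functions of time, space, and $(w,\de w)\in\mc U$, with $\mc U$ open, and let $B$ be a smooth function of time, space, and $w$. Assume that the matrix $a^{\mu\nu}=\de A^\mu/\de(\de_\nu w)$ is symmetric, that $a^{00}$ is uniformly negative, and that $(a^{ij})_{i,j\ge1}$ is uniformly positive definite. Then smooth data with values in $\mc U$ that satisfy all compatibility conditions generate a unique smooth solution. It can be continued as long as $(w,\de w)$ stays in a compact subset of $\mc U$ and $\int\|\de^2w\|_{L^\infty}\d\tau$ stays finite.
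\end{teo}

\begin{lemma}\label{uniq}
Two $C^2$ solutions of \eqref{weak}, as in Proposition~\ref{equiv}, with the same Cauchy data coincide. Given $c_*>1$, the support of a solution spreads with speed at most $c_*$, provided $\La$ is large and $|y|$ stays small on the support.
\end{lemma}

\begin{proof}
The difference of two solutions, the second of which may be $0$, satisfies a linear problem of the form \eqref{weak} with $C^1$ coefficients. Its principal coefficients are symmetric and differ from $g^{\mu\nu}$ by at most $\La^{-1}$. Both claims follow from the usual energy estimate on truncated cones, with the multiplier $\de_\tau+\dot\varphi\de_y$, which is tangent to $\Sigma$.
\end{proof}

We apply Theorem~\ref{koch} to \eqref{weak} in the variables $(\tau,x',y-\varphi(\tau))$, where the structure conditions hold. We take a smooth domain lying between the upper half-balls of radii $1$ and $2$, and cut off $W$ away from the flat part of its boundary. By Lemma~\ref{uniq}, our solutions will vanish near the remaining part.

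\section{A priori estimates}\label{sec:est}

Let $\|w(\tau)\|_i$ be the sum of the $L^2(\mc Q_\tau)$ norms of all space-time derivatives of $w$ of order at most $i$. The standard energy method allows growth like $e^{C\eps\La\tau}$, which is much faster than the resonance of Section~\ref{sec:res}. The next result shows that no large growth can occur unless it is visible on the front.

\begin{prop}\label{apriori}
There is $K=K(N,s,\gamma)$ such that the following holds for large $\La$. Let $(\varphi,V)$ be $\La$-admissible on $I=[\tau_0,\tau_1]$. Let $w$ be a smooth solution of \eqref{weak}, supported in $|(x',y)|<1$, with $\mc N:=\sup_I\|w\|_{s+1}\le\La^{-K}$. Then
\begin{equation}\label{est}
\mc N\le\La^K\Big(\|w(\tau_0)\|_{s+1}+\sup_{I\times\R^{N-1}}|\psi|\Big).
\end{equation}
If $|I|\le4/\La$, the last term can be omitted.
\end{prop}

\begin{proof}
Put $\mc N_i:=\sup_I\|w\|_i$. By Sobolev embedding, the derivatives of $w$ of order at most $s/2+2$ are bounded by $C\mc N$. In the products below at most one factor has higher order. In particular
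\begin{equation}\label{strong}
\|\mathsf Lw\|_{s-1}\le P\mc N^2,\qquad |w_y+\dot\varphi w_\tau-hw|\le P\mc N^2\ \text{ on }\Sigma.
\end{equation}
We call a quantity \emph{negligible} if it is bounded by $P(\mc N_s\mc N+\mc N^3)$. By the trace inequality, this includes $P$ times the integral over $\Sigma_\tau$ of a product of two derivatives of $w$ of order at most $s$.

We use the weight $\rho:=\La e^{-\La(y-\varphi)}\le\La$ and the vector fields
\[
Z:=\de_\tau+\dot\varphi\,\frac\rho\La\,\de_y,\qquad X:=\de_\tau+b\,\de_y,\qquad b:=\frac12-\Big(\frac12-\dot\varphi\Big)\frac\rho\La .
\]
Both fields equal $\de_\tau+\dot\varphi\de_y$ on $\Sigma$, so they are tangent to it. By \eqref{adm},
\begin{equation}\label{fields}
|\de Z|+|b_\tau|\le C\eps\rho,\qquad \rho/4\le b_y\le\rho,\qquad |b|\le1/2.
\end{equation}

\emph{Step 1: differentiating the equation.} Replacing $\zeta$ with $-Z\zeta$ in \eqref{weak} gives an identity of the same form, in which $A^\mu$, $A$, $A_\Sigma$ are replaced with
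\[
\mc L_ZA^\mu:=ZA^\mu+(\div Z)A^\mu-A^\nu\de_\nu Z^\mu,\qquad ZA+(\div Z)A,\qquad ZA_\Sigma .
\]
Moreover $\mc L_Z(g^{\mu\nu}\de_\nu w)=g^{\mu\nu}\de_\nu Zw+\beta^{\mu\nu}\de_\nu w$, with $|\beta^{\mu\nu}|\le C\eps\rho$ by \eqref{fields}.

Let $v:=Z^j\de_{x'}^mw$ with $j+|m|=s$. If $j\ge1$, let $v^-:=Z^{j-1}\de_{x'}^mw$. Then $v$ satisfies \eqref{weak} with coefficients
\begin{equation}\label{diffeq}
\tilde g^{\mu\nu}\de_\nu v+j\beta^{\mu\nu}\de_\nu v^-+S^\mu,\qquad S,\qquad W_{ww}v+S_\Sigma ,
\end{equation}
where $\tilde g^{\mu\nu}:=g^{\mu\nu}+R_{p_\mu p_\nu}$ is symmetric and $\|\tilde g-g\|_{C^1}\le P\mc N$. The term $S^\mu$ consists of linear terms of order at most $s-1$ in $w$, and of nonlinear terms of order at most $s$. The term $S$ is nonlinear and of order at most $s+1$, and $S_\Sigma$ has order at most $s-1$. Therefore
\begin{equation}\label{S}
\|S^\mu\|_1\le P(\mc N_s+\mc N^2),\qquad \|S\|_0\le P\mc N^2 .
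\end{equation}

\emph{Step 2: the multiplier.} We test \eqref{diffeq} with $\zeta=Xv$ on $[\tau_0,\tau]$, using \eqref{ends}. Since $X$ is tangent to $\Sigma$, integration by parts along $X$ produces no terms on $\Sigma$. The principal part gives $[\mc E]+\int\mc K$, up to an error bounded by $P\mc N^3$, where
\begin{align*}
\mc E&:=\int_{\mc Q_\tau}\tfrac12\big(v_\tau^2+v_y^2+e^{2y}|\nabla'v|^2\big)+b\,v_\tau v_y\asymp\|\de v\|^2_{L^2},\\
\mc K&:=\tfrac12b_y\big(v_\tau^2+v_y^2-e^{2y}|\nabla'v|^2\big)-b_\tau v_\tau v_y-b\,e^{2y}|\nabla'v|^2 .
\end{align*}
For any vector field $H^\mu$ we have
\[
\int H^\mu\de_\mu Xv=\Big[\int_{\mc Q_\tau}H^\mu\de_\mu v\Big]-\int\mc L_XH^\mu\,\de_\mu v.
\]
Hence $S^\mu$ and $S$ give negligible contributions, by \eqref{S}. The same holds for $\beta^{\mu\nu}\de_\nu v^-$, except when $X$ falls on $\de_\nu v^-$. On $\Sigma$ we have $Xv=\frac{\d}{\d\tau}v$. After one integration by parts in $\tau$, the integral of $(W_{ww}v+S_\Sigma)Xv$ contains only derivatives of order at most $s$, so it is negligible. We conclude that
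\begin{equation}\label{mult}
[\mc E]+\int\mc K\le Cj\int\eps\rho\,|\de^2v^-|\,|\de v|+\text{negligible terms}.
\end{equation}

\emph{Step 3: the case $j=0$.} Testing \eqref{diffeq} with $\frac12b_yv$ shows that $\int\frac12b_y\,g(\de v,\de v)$ is negligible, since all other terms contain $v$ without derivatives. By \eqref{fields},
\[
\mc K+\tfrac12b_y\,g(\de v,\de v)=b_yv_y^2-b_\tau v_\tau v_y-b\,e^{2y}|\nabla'v|^2\ge-C(\eps^2\La+1)|\de v|^2 .
\]
Since $\gamma>1/2$, we have $\eps^2\La\le1$. Thus $[\mc E]\le C\int|\de v|^2$, up to negligible terms.

\emph{Step 4: the case $j\ge1$.} In the frame $Z,\nabla',\de_y$, the coefficient of $\de_y^2$ in $\mathsf L$ is $-1+O(\eps^2)$. So \eqref{strong} expresses $\de_y^2v^-$ through the other second derivatives of $v^-$. Since $Zv^-=v$, we get
\[
|\de^2v^-|\le C\big(|\de v|+|\de\nabla'v^-|\big)+E,\qquad \|E\|_0\le P(\mc N_s+\mc N^2),
\]
and also $|\nabla'v|\le C|\de\nabla'v^-|$. On the other hand, for small $\eps$,
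\[
\mc K\ge\tfrac1{16}\rho\,(v_\tau^2+v_y^2)-C\La|\nabla'v|^2 .
\]
The positive term absorbs the terms $C\eps\rho(v_\tau^2+v_y^2)$ arising on the right of \eqref{mult}. Hence $[\mc E]\le C\La\int|\de\nabla'v^-|^2$, up to negligible terms. The components of $\nabla'v^-$ are functions of the same type as $v$, with $j-1$ in place of $j$.

We apply Gr\"onwall's lemma for $j=0$ and then argue by induction on $j$. This bounds every $\|\de v\|_{L^2}^2$ by $P\|w(\tau_0)\|^2_{s+1}$ plus negligible terms. The remaining derivatives of order $s+1$ are recovered from \eqref{strong}, by induction on the number of factors $\de_y$. Therefore
\[
\mc N^2\le P\big(\|w(\tau_0)\|_{s+1}^2+\mc N_s\mc N+\mc N^3\big).
\]
By \eqref{strong} and interpolation in space,
\[
\mc N_s\le C\sup_I\big(\|w\|_{H^s}+\|w_\tau\|_{H^{s-1}}\big)+P\mc N^2\le C\mc N_1^{1/s}\mc N^{1-1/s}+P\mc N^2 .
\]
If $K$ is large, the terms of higher degree in $\mc N$ can be absorbed, and Young's inequality yields
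\begin{equation}\label{red}
\mc N\le P\big(\|w(\tau_0)\|_{s+1}+\mc N_1\big).
\end{equation}

\emph{Step 5: the low norm.} Multiplying $\mathsf Lw$ by $w_\tau$, and using \eqref{strong} and Poincar\'e's inequality, we get
\[
\mc N_1^2\le C\|w(\tau_0)\|_1^2+C\int_\Sigma|\de w|^2+P\mc N^3 .
\]
The boundary condition in \eqref{strong} gives $|\de w|\le C|\de\psi|+P|\psi|+P\mc N^2$ on $\Sigma$. Since $\|\psi\|_{C^2}\le P\mc N$, an integration by parts gives $\int_\Sigma|\de\psi|^2+\psi^2\le P\mc N\sup|\psi|$. Together with \eqref{red}, this proves \eqref{est}.

If $|I|\le4/\La$, we multiply instead by $w_\tau+\dot\varphi w_y$ and consider
\[
\mc E_1:=\int_{\mc Q_\tau}\Big(\tfrac12\big(w_\tau^2+w_y^2+e^{2y}|\nabla'w|^2+\La^2w^2\big)+\dot\varphi\,w_\tau w_y\Big)+\int_{\Sigma_\tau}\tfrac12hw^2 .
\]
We have $|\ddot\varphi|+|h|\le C\eps\La$, $|\dot h|\le C\eps\La^2$, and $\La\|w\|^2_{L^2(\Sigma_\tau)}\le\|w_y\|_{L^2}^2+\La^2\|w\|_{L^2}^2$. It follows that $\mc E_1\asymp\|\de w\|_{L^2}^2+\La^2\|w\|_{L^2}^2$ and $\dot{\mc E}_1\le C\La\mc E_1+P\mc N^3$. Thus $\mc N_1^2\le P(\|w(\tau_0)\|_1^2+\mc N^3)$, and we conclude again by \eqref{red}.
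\end{proof}

\section{Parametric resonance}\label{sec:res}

When $c=0$, the function $z(\tau,y)\cos(\La x_1)$ solves the linear part of \eqref{weak} if
\begin{equation}\label{lin}
z_{\tau\tau}-z_{yy}+\La^2e^{2y}z=0\ \text{ for }y>\varphi,\qquad z_y+\dot\varphi z_\tau+(1+\dot\theta)z=0\ \text{ for }y=\varphi .
\end{equation}
We construct an exponentially \emph{decaying} solution. By Green's identity, any solution that has a nonzero pairing with it must grow.

\begin{prop}\label{floquet}
There is $y_0>0$ such that, for large $\La$, there exist a smooth periodic function $\varphi_\La$, satisfying \eqref{adm} on $\R$ with universal constants, and a number $\sigma_\La\asymp\La^{2/3-\gamma}$ with the following property. Let $\varphi$ satisfy \eqref{adm} on $[0,+\infty)$ and coincide with $\varphi_\La$ on $[2/\La,+\infty)$. Then \eqref{lin} has a real $C^1$ solution on $\{\tau\ge0,\ \varphi\le y\le y_0\}$ such that
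\begin{equation}\label{decay}
\|z(\tau)\|_{H^1}+\|z_\tau(\tau)\|_{L^2}\le Pe^{-\sigma_\La\tau},\qquad z\ge\tfrac12\ \text{ for }\tau\le\tfrac1{2\La},\ y\le\tfrac3\La .
\end{equation}
\end{prop}

\begin{proof}
We multiply $\tau$, $y$, and $\varphi$ by $\La$, keeping the same names. Then \eqref{adm} reads $|\varphi^{(i)}|\le C_i\eps$, and \eqref{lin} becomes
\begin{equation}\label{scaled}
z_{\tau\tau}-z_{yy}+e^{2y/\La}z=0,\qquad z_y+\dot\varphi z_\tau+(\La^{-1}+\dot\theta)z=0\ \text{ for }y=\varphi .
\end{equation}
Let $\delta:=\La^{-1/3}$, so that $\delta^2\ll\eps\ll\delta$. We look for a solution of the form
\begin{equation}\label{series}
z=\sum_{j\text{ odd}}z_je^{\lambda_j\tau}Y_j(y),\qquad \lambda_j=-\sigma+ij\beta,\qquad Y_j''=(\lambda_j^2+e^{2y/\La})Y_j,
\end{equation}
with $\sigma,\beta$ real, $Y_j(0)=1$, $Y_{-j}=\overline{Y_j}$, and $z_{-j}=\overline{z_j}$. All objects below depend continuously on a parameter $\mu\in\mathbb C$ with $|\mu-i|\le1/2$, and all estimates are uniform in $\mu$.

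\emph{Step 1: the trapped mode.} We require $Y_1\in H^1(0,+\infty)$ and $Y_1'(0)=\eps\mu$. With $r=\delta y$ and $-\lambda_1^2=1+\delta^2E$, this is the eigenvalue problem
\[
-Y_{rr}+\delta^{-2}(e^{2\delta^2r}-1)Y=EY\ \text{ for }r>0,\qquad Y_r(0)=(\eps/\delta)\mu\,Y(0).
\]
As $\delta\downarrow0$, the potential decreases to $2r$. By the min-max principle, the first two Neumann eigenvalues converge to those of $-\de_r^2+2r$, and the normalized ground states converge in $H^1$. The limit eigenvalues are distinct. The limit ground state does not vanish at $0$, because its derivative does.

The boundary condition adds $(\eps/\delta)\mu|Y(0)|^2$ to the quadratic form, and the relative bound of this term tends to zero uniformly. By analytic perturbation theory \cite[Chapter VII, \S4]{Ka}, there are a bounded eigenvalue $E$ and an eigenfunction with $Y_1(0)=1$ and $\|Y_1\|_{H^1(\d r)}\le C$. Hence $|Y_1|\le C$ and $\|Y_1\|^2_{L^2(\d y)}\asymp\delta^{-1}$. Multiplying the equation by $\overline{Y_1}$ and taking imaginary parts gives
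\[
\delta^2\Im E\,\|Y_1\|_{L^2(\d y)}^2=\eps\Im\mu .
\]
We define $\sigma$ and $\beta>0$ by $-(-\sigma+i\beta)^2=1+\delta^2E$. Then
\begin{equation}\label{sigma}
\beta=1+O(\delta^2),\qquad \sigma=\frac{\delta^2\Im E}{2\beta}\asymp\eps\delta .
\end{equation}
We extend $Y_1$ to $y<0$ by its equation. On bounded sets we have $Y_1''=O(\delta^2)$, and so $Y_1=1+O(\eps)$ and $Y_1'=\eps\mu+O(\delta^2|y|)$.

\emph{Step 2: the higher harmonics.} Let $|j|\ge3$ and $-1\le y\le y_0\La$, with $y_0$ small. Put $q:=\lambda_j(1+\lambda_j^{-2}e^{2y/\La})^{1/2}$. Then
\[
q=\lambda_j+O(1/|j|),\qquad |q'/q|\le C/(\La j^2).
\]
Moreover $\Re q<0$, since $\Re q\,\Im q=-\sigma j\beta$ and $\Im q$ has the sign of $j$. For a solution of $Y''=q^2Y$, the functions $H_\pm:=(Y'\pm qY)\exp(-\int_0^yq)$ satisfy
\[
H_+'=\frac{q'}{2q}(H_+-H_-),\qquad H_-'=-2qH_--\frac{q'}{2q}(H_+-H_-).
\]
We start from $H_+=1$, $H_-=0$ at $y=y_0\La$ and integrate backward. In this direction the term $-2qH_-$ does not increase $|H_-|$. By Gr\"onwall's lemma, $|H_+-1|+|H_-|\le Cy_0/j^2$. We fix $y_0$ small and normalize $Y_j(0)=1$, obtaining
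\begin{equation}\label{Yj}
|Y_j|\le C,\qquad Y_j'/Y_j=\lambda_j+O(1),\qquad |Y_j'(0)|\ge|j|/C .
\end{equation}
For every odd $j$, the function $r_j:=e^{-\lambda_jy}Y_j$ solves $r_j''+2\lambda_jr_j'=e^{2y/\La}r_j$. Hence
\begin{equation}\label{rj}
|r_j|+|r_j'|\le C,\qquad |r_j''|\le C|j|\qquad\text{on }[-1,1].
\end{equation}

\emph{Step 3: the boundary condition.} We define the rescaled $\varphi_\La$ by the parametrization
\[
y=\phi(p):=-\eps\sin(2\beta p),\qquad \tau=p-\phi(p).
\]
It is periodic and satisfies $|\varphi_\La^{(i)}|\le C_i\eps$. Along this curve $\dot\varphi=\phi'/(1-\phi')$ and $\d\theta/\d p=\phi''/(1-2\phi')$. We multiply the boundary condition in \eqref{scaled} by $1-\phi'$ and use $e^{\lambda_j\tau}Y_j=e^{\lambda_jp}r_j$. The condition becomes $\sum_jz_je^{ij\beta p}\Theta_j(p)=0$, where
\[
\Theta_j:=\lambda_jr_j(\phi)+(1-\phi')r_j'(\phi)+\Big(\frac{1-\phi'}{\La}+\frac{\phi''}{1-2\phi'}\Big)r_j(\phi).
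\]
By \eqref{rj}, we can write $\Theta_j=Y_j'(0)+\eps\Pi_j$, where $\Pi_j$ has period $\pi/\beta$ and $\|\Pi_j\|_{C^1}\le C|j|$. If $\widehat\Pi_j(n)$ denotes the coefficient of $e^{in\beta p}$, it follows that $\sum_n|\widehat\Pi_j(n)|\le C|j|$. We have to solve
\begin{equation}\label{system}
Y_l'(0)\,z_l+\eps\sum_j\widehat\Pi_j(l-j)\,z_j=0\qquad\text{for every odd }l .
\end{equation}

Fix $z_{\pm1}=1/2$. By \eqref{Yj}, the equations with $|l|\ge3$ are solved by a Neumann series in the norm $\sum|j||z_j|$. The solution is unique, satisfies $z_{-j}=\overline{z_j}$, depends continuously on $\mu$, and
\begin{equation}\label{small}
\sum_{|j|\ge3}|j||z_j|\le C\eps .
\end{equation}
By Step 1, $\eps\Pi_{\pm1}=\pm i\phi'+\phi''+o(\eps)$ in $C^1$. Therefore
\[
\widehat\Pi_1(0)=o(1),\qquad \widehat\Pi_{-1}(2)=i\beta-2i\beta^2+o(1)=-i+o(1).
\]
Since $Y_1'(0)=\eps\mu$, the equation with $l=1$ takes the form $\mu=i+o(1)$, with right-hand side continuous in $\mu$. Brouwer's theorem provides a solution $\mu$. The equation with $l=-1$ is the conjugate one.

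By \eqref{Yj} and \eqref{small}, the series \eqref{series} converges in $C^1$ for $-1\le y\le y_0\La$ and solves \eqref{scaled} with $\varphi=\varphi_\La$. It satisfies the first bound in \eqref{decay}, with $\sigma_\La:=\La\sigma\asymp\La^{2/3-\gamma}$ in the original scale. As $\La\to+\infty$, it converges to $\cos\tau$ in $C^1$ on bounded sets.

\emph{Step 4: the initial interval.} For the given $\varphi$, we use \eqref{series} for $\tau\ge2$ and solve \eqref{scaled} backward on $[0,2]$ by the method of characteristics. The solution is $C^1$ and coincides with \eqref{series} for $y\ge3$. In the domain of dependence of $\{y\le3\}$, the function $z-\cos\tau$ has data $o(1)$ in $C^1$ at $\tau=2$. It solves \eqref{scaled} with errors $O(\La^{-1})$ in the interior and $O(\eps)$ on the boundary. Integrating along characteristics, we see that it is $o(1)$ in $C^1$. This proves \eqref{decay}.
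\end{proof}

\section{Application to nonuniqueness}\label{sec:proof}

\subsection{A finite sequence of amplifications}
We set
\[
\La_n:=2^n,\qquad a_n:=2^{-n^3},\qquad T_n:=n^3/\sigma_{\La_n}.
\]
Since $\gamma<2/3$, the series $\sum T_n$ converges. We fix $c_*\in(1,2)$ with $c_*\omega_0<1$, and we take $n_0$ large. In particular $\sum_{n\ge n_0}T_n$ is so small that Lemma~\ref{uniq} applies and all supports below lie in $\{|(x',y)|<\min\{1,y_0\}\}$. Let $K$ be the exponent of Proposition~\ref{apriori}. Frequencies will decrease as time increases.

\begin{prop}\label{cascade}
For every $M\ge n_0$ there exist times $0=\tau_{M+1}<\tau_M<\dots<\tau_{n_0}$, a smooth pair $(\varphi,V)$ with $V=\sum_{n=n_0}^MV_n$, and smooth solutions $w^\xi$ of \eqref{weak} on $[0,\tau_{n_0}]$, $\xi\in[0,1]$, with the following properties. We write $I_n:=[\tau_{n+1},\tau_n]$.
\begin{enumerate}[label=\textup{(\alph*)}]
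\item $4/\La_n\le|I_n|\le T_n$, and $(\varphi,V)$ is $\La_n$-admissible on $I_n$. Moreover $\varphi=0$ for $\tau\le0$, and $\varphi$ is a translate of $\varphi_{\La_{n_0}}$ for $\tau\ge\tau_{n_0}$.
\item $V_n$ is supported in $\{\tau\in I_n,\ |y|\le\tau,\ |x'|\le1\}$. For every $i$ we have $\|V_n\|_{C^i}\le C(i)\,2^{-n^2}\La_n^{K'i}$, with $K'$ and $C(i)$ independent of $n$ and $M$.
\item $\|w^\xi(\tau)\|_{s+1}\le2\La_n^Ka_n$ for $\tau\in I_n$, and $w^\xi$ is supported in $\{|(x',y)|\le c_*\tau+3/\La_M\}$.
\item $w^0=0$, the map $\xi\mapsto w^\xi$ is continuous in $C^1$, and the traces satisfy $\max_{\xi,x'}|\psi^\xi(\tau_n,x')|=a_n$.
\end{enumerate}
\end{prop}

\begin{proof}
We start with $\varphi=0$, $V=0$, and the data
\[
w^\xi(0)=0,\qquad \dot w^\xi(0)=\xi\,a_{M+1}\,\chi_0(\La_Mx',\La_My),
\]
where $\chi_0\ge0$ is a nonzero smooth function supported in $\{|x'|<1/2,\ 1<y<2\}$. These data vanish near $\Sigma$, so they are compatible. The bound on the supports will follow from Lemma~\ref{uniq}.

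We argue by downward induction on $n$. Assume that everything has been constructed up to time $\tau_{n+1}$, and write $\La=\La_n$. By the choice of the data if $n=M$, and by (c) otherwise,
\begin{equation}\label{start}
\|w^\xi(\tau_{n+1})\|_{s+1}\le Pa_{n+1}\le a_n .
\end{equation}
If $n=M$ we put $\xi_*:=1$ and $x_*':=0$. If $n<M$ we choose $\xi_*,x_*'$ with $|\psi^{\xi_*}(\tau_{n+1},x_*')|=a_{n+1}$.

\emph{Step 1: the new oscillation.} We keep $\varphi$ unchanged up to time $\tau_{n+1}+1/\La$. From time $\tau_{n+1}+2/\La$ on we set it equal to $\varphi_\La(\cdot-\tau_{n+1})$. In between we interpolate with a fixed cut-off function of $\La(\tau-\tau_{n+1})$. Since $|I_{n+1}|\ge4/\La_{n+1}$, on $[\tau_{n+1}-1/\La,+\infty)$ the previous $\varphi$ is a translate of $\varphi_{2\La}$, or zero if $n=M$. So the new $\varphi$ satisfies \eqref{adm} there, with universal constants. Equation \eqref{weak} is unchanged for $\tau\le\tau_{n+1}$.

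Let $z$ be given by Proposition~\ref{floquet} for $\varphi(\cdot+\tau_{n+1})$, and set
\[
z^*:=z(\tau-\tau_{n+1},y)\cos\big(\La(x_1-x_{*,1})\big),\qquad J(\tau):=\int_{\mc Q_\tau}\big(w^{\xi_*}z^*_\tau-w^{\xi_*}_\tau z^*\big).
\]

\emph{Step 2: continuation of the solutions.} Let $V_n$ be any admissible term that vanishes for $\tau\le\tau_{n+1}$. We claim that, on $[\tau_{n+1},\tau_{n+1}+T_n]$, each $w^\xi$ exists and satisfies (c) as long as $|\psi^\xi|\le a_n$. Indeed, as long as $\|w^\xi\|_{s+1}\le\La^{-K}$, estimates \eqref{est} and \eqref{start} improve this bound to $2\La^Ka_n\le\La^{-K}/2$. The claim follows by continuity and Theorem~\ref{koch}.

In the same way, the last statement of Proposition~\ref{apriori} shows that $w^\xi$ exists on $[\tau_{n+1},\tau_{n+1}+4/\La]$, and that on this interval
\begin{equation}\label{persist}
|\psi^\xi|+|\de\psi^\xi|\le P_1a_{n+1}<a_n .
\end{equation}
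Here $P_1\ge\La$ is a power of $\La$ that does not depend on the choice of $V_n$.

\emph{Step 3: the force.} If $n=M$ we take $V_M:=0$. By \eqref{decay} and the choice of the data, $|J(0)|\ge a_{M+1}/P$.

If $n<M$, let $r:=1/(4P_1)$. Fix a smooth function $\chi\ge0$, supported in $(0,1)\times\{|x'|<1\}\times(-1,1)$ and not identically zero on $\{y=0\}$. We take
\[
V_n:=\pm2^{-n^2}(y-\varphi)^2\,\chi\Big(\frac{\tau-\tau_{n+1}}r,\frac{x'-x_*'}r,\frac{y-\varphi}r\Big).
\]
This term is admissible for large $n$, and it satisfies (b) because $\tau_{n+1}\ge2/\La$. By \eqref{h}, on $\Sigma$ we have $c=\pm2^{1-n^2}(1+o(1))\chi$.

On the support of $c$ we have $z^*\ge1/4$ by \eqref{decay}. By \eqref{persist}, on the same set $\psi^{\xi_*}$ has the sign of $\psi^{\xi_*}(\tau_{n+1},x_*')$ and modulus at least $a_{n+1}/2$. Neither this sign nor $J(\tau_{n+1})$ depends on $V_n$. We choose the sign of $V_n$ so that $c\,\psi^{\xi_*}J(\tau_{n+1})\ge0$. In both cases $n=M$ and $n<M$, we obtain
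\begin{equation}\label{seed}
\Big|J(\tau_{n+1})+\int_{\Sigma\cap\{\tau\ge\tau_{n+1}\}}c\,\psi^{\xi_*}z^*\Big|\ge\frac{2^{-n^2}a_{n+1}}{P}.
\end{equation}

\emph{Step 4: the threshold is reached.} Assume by contradiction that $|\psi^{\xi_*}|<a_n$ up to time $\bar\tau:=\tau_{n+1}+T_n$. By Step 2, $\|w^{\xi_*}\|_{s+1}\le Pa_n$ on the whole interval. We test \eqref{weak} with $z^*$, test the linear problem solved by $z^*$ with $w^{\xi_*}$, and subtract. By \eqref{ends} and \eqref{h},
\[
J(\bar\tau)=J(\tau_{n+1})+\int_{\Sigma\cap\{\tau\ge\tau_{n+1}\}}c\,\psi^{\xi_*}z^*+O(Pa_n^2).
\]
On the other hand, \eqref{decay} gives $|J(\bar\tau)|\le Pa_ne^{-n^3}\le Pa_n^2$. Comparing with \eqref{seed}, we get
\[
2^{-n^2-(n+1)^3}\le P\,2^{-2n^3}.
\]
This is false for $n\ge n_0$, because $\log P=O(n)$.

We define $\tau_n$ as the infimum, over $\xi$, of the first time at which $\max_{x'}|\psi^\xi|=a_n$. By the above and by \eqref{persist}, $4/\La\le|I_n|\le T_n$. By Step 2, all the $w^\xi$ satisfy (c) on $I_n$. They are therefore bounded in $C^3$, and continuity in $\xi$ follows from compactness and Lemma~\ref{uniq}. Finally, the traces are uniformly Lipschitz up to their own hitting times, so $\max_{\xi,x'}|\psi^\xi(\tau_n,x')|=a_n$.
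\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Step 1: compactness.} We add a superscript $M$ to the objects of Proposition~\ref{cascade}. If $\tau<\tau'$ and $\tau'\in I_n^M$, property (a) gives
\[
|\dot\varphi^M(\tau')-\dot\varphi^M(\tau)|\le C\La_n^{-\gamma}\min\{1,\La_n|\tau'-\tau|\}\le C\La_n^{\alpha-\gamma}|\tau'-\tau|^\alpha .
\]
The same holds, with $n=n_0$, if $\tau'>\tau^M_{n_0}$. Hence $\|\varphi^M\|_{C^{1,\alpha}(\R)}\le C\La_{n_0}^{\alpha-\gamma}$.

Along a subsequence $M\to+\infty$ we have $\tau_n^M\to\tau_n$ for every $n\ge n_0$. By (a), the limits are positive and decrease strictly to $0$. By (a) and (b), we may also assume that $\varphi^M\to\varphi$ in $C^1_{\rm loc}(\R)$ and in $C^\infty_{\rm loc}(0,+\infty)$, and that $V^M\to V$ in $C^\infty$. The function $V$ has compact support in $\{|y|\le\tau\}$, and $\|V\|_{C^{k+2}}\to0$ as $n_0\to+\infty$.

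Fix $a\in[0,1]$. By (d), for every $M$ we can choose $\xi$ such that $\max_{x'}|\psi^{\xi,M}(\tau_{n_0}^M,x')|=a\,a_{n_0}$; for $a=0$ we choose $\xi=0$. By (c), these solutions are bounded in $C^{k+1}$, also in the variables $(\tau,x',y-\varphi^M)$. A further subsequence, depending on $a$, converges to a $C^k$ solution $w^a$ of \eqref{weak} on $(0,\tau_{n_0}]$. The pair $(\varphi,V)$ in this equation is the same for every $a$. We have $w^0=0$ and
\begin{equation}\label{limit}
\max_{x'}|\psi^a(\tau_{n_0},x')|=a\,a_{n_0},\qquad \operatorname{supp}w^a\subseteq\{|(x',y)|\le c_*\tau\}.
\end{equation}

Let $\Phi^a$ and $D^a$ be given by \eqref{change}. By Proposition~\ref{equiv}, $(\bar u+V+D^a,\Phi^a)$ solves \eqref{fb} with the force $f=e^{-2y}\mathsf LV$. By (c), the $C^k$ norms of $D^a$ and $\Phi^a-\varphi$ on $I_n$ are at most $\La_n^Ca_n$. They are thus small, and they tend to zero as $\tau\to0$. We extend both functions by zero for $\tau\le0$.

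\emph{Step 2: the original variables.} At the origin, the differential of \eqref{coord} is the Lorentz transformation
\[
t=\frac{\tau-\omega_0y}{\sqrt{1-\omega_0^2}},\qquad x_N=\frac{\omega_0\tau-y}{\sqrt{1-\omega_0^2}} .
\]
Since $c_*\omega_0<1$, near the origin we have $t\asymp\tau$ on the cone $\{|y|\le c_*\tau\}$. Hence $V$ and $D^a$ vanish for $t\le0$, and $D^a$ is supported in a cone $\{|x|\le Ct\}$. In particular $f=(\de_t^2-\Delta)V$ belongs to $C^\infty_{\rm c}$ and vanishes for $t\le0$, and $\|f\|_{C^k}<\eta$ if $n_0$ is large.

Near $t=x_N=0$ we can write $\bar u=\widetilde F_+(t-x_N)+\widetilde F_-(t+x_N)$. By \eqref{Fpm}, the functions $\widetilde F_\pm$ are smooth away from $0$, and $\widetilde F_\pm'(0)=\pm\frac12d^{\pm1}$ are the slopes of the steady peeling $u^*$. For small $\varrho>0$,
\[
\big\|\widetilde F_\pm'-\widetilde F_\pm'(0)\big\|_{C^{0,\alpha}([-2\varrho,2\varrho])}\le C\big(\varrho^{1-\alpha}+\La_{n_0}^{\alpha-\gamma}\big).
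\]
We multiply $\widetilde F_\pm'-\widetilde F_\pm'(0)$ by a cut-off function equal to $1$ on $[-\varrho,\varrho]$ and supported in $[-2\varrho,2\varrho]$. The bound is preserved, because this difference vanishes at $0$. Now $\bar u$ is an entire solution of the wave equation, and we define $u_0:=\bar u(0,\cdot)$ and $u_1:=\de_t\bar u(0,\cdot)$. Choosing first $\varrho$ small and then $n_0$ large, these data have the required properties, and the supports of $V$ and $D^a$ lie in $\{|t\pm x_N|<\varrho\}$.

We take $T>0$ so small that, for $0\le t\le T$, the fronts lie in the same region and the cone in \eqref{limit} lies in $\{\tau<\tau_{n_0}\}$. We set $u^a:=\bar u+V+D^a$. Since $\Phi^a$ is small in $C^{1,\alpha}$, the region $\{y>\Phi^a\}$ has the form $\{x_N<\ell^a(t,x')\}$, with $\ell^a(0,\cdot)=0$ and $|\de_t\ell^a-\omega_0|+|\nabla'\ell^a|$ as small as we wish. Therefore $0<\omega<1$, and \eqref{bern} gives \eqref{griff}. So each $(u^a,\ell^a)$ is a classical solution with data $u_0,u_1,f$, and (i) and (ii) hold.

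\emph{Step 3: the solutions are distinct.} Assume that $\ell^a=\ell^{a'}$ for $t\le\delta$. Then $D^a-D^{a'}$ is a $C^2$ solution of the homogeneous wave equation in the common domain, with bounded support and zero initial and boundary values. Its energy does not increase, because $0<\omega<1$, so it vanishes. Hence $w^a=w^{a'}$ for small $\tau$. Applying Lemma~\ref{uniq} on the finitely many remaining intervals $I_n$, we get $w^a=w^{a'}$ up to time $\tau_{n_0}$. By \eqref{limit}, $a=a'$. This proves (iii).
\end{proof}

Two questions remain open. The first is whether one can take $f=0$. The force enters only through the coefficient $c$ in \eqref{seed} and plays no part in the amplification, but the proof needs it. The second is whether uniqueness holds in $C^{1,\alpha}$ for some $\alpha\in[2/3,1)$. We do not claim that $2/3$ is optimal.

\end{document}
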